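\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}
\title{Localized Scatterers in Integrable Systems without the Poisson Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The form factor of a rectangular billiard with a localized scatterer is calculated rigorously. The unperturbed levels are not assumed to be independent, and no pairs of classical orbits are discarded. The average is over the side lengths and over the penetration depths of the four walls, which vanish in the semiclassical limit. For any cluster of point scatterers, at any position, the form factor is bounded from below at all times by the sum of two explicit terms, and exceeds this sum by at most $O(\tau^4)$. This proves, for this ensemble, the expansions to order $\tau^3$ that Rahav and Fishman found at the center and at a typical position. The correlation between the perturbed and unperturbed spectra is obtained exactly at all times. For every fixed torus, averaged over flux and energy, the expansion is proved to order $\tau^2$.
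\end{abstract}

\maketitle

The statistics of energy levels reflect the nature of the classical motion. Levels of chaotic systems are expected to follow Random Matrix Theory~\cite{bohigas}, and those of generic integrable systems to be uncorrelated~\cite{BT}. A scatterer that is not larger than a wavelength affects almost no classical trajectory, yet in an integrable billiard it produces statistics of neither type~\cite{seba}. These were measured in microwave cavities with antennas~\cite{bialous}. They are conveniently described by the form factor $K(\tau)$, the Fourier transform of the two level correlation function, with $\tau$ in units of the Heisenberg time.

For the rectangular billiard, Rahav and Fishman expanded $K$ to order $\tau^3$, and included a weak angle dependence of the scattering to order $\tau^2$~\cite{RF}. Bogomolny and Giraud obtained all orders, for a general diffraction constant~\cite{BG}. These calculations keep the families of orbits of nearly equal length identified in~\cite{B00}, and assume that all other pairs of orbits average out. Another approach leads to exact formulas, but starts from the hypothesis that the unperturbed levels are independent~\cite{BGS}.

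The published theorems justify neither assumption. Poissonian pair correlation is known for generic flat tori~\cite{EMM}, Robin rectangles~\cite{RW} and three dimensional boxes~\cite{KMW}. The triple correlation of tori is known on average over their shape~\cite{ABR}. A perturbed level, however, depends on all the unperturbed levels around it. Full Poisson statistics were derived for lattice points near random curves with infinitely many parameters~\cite{major}. Rigorous results on the level spacings of point scatterers concern weak coupling~\cite{RU} or arithmetic spectra~\cite{lutsko}, and the transport theory of a periodic array of scatterers is conditional on a Poisson hypothesis~\cite{GM}.

Here the expansion is proved without these assumptions, for a six parameter ensemble of rectangles with nearly hard walls. It is known that more parameters give access to higher correlation functions~\cite{vanderkam,ABR}. But a Taylor expansion based on six correlation functions leaves an error of order $\tau^3$. The additional step is to vary the parameters so that one or two chosen levels stay fixed, while all the others move in the same direction. The analyticity argument behind the Cauchy law for Green's functions~\cite{AW} can then be applied conditionally on the chosen levels. It sums the non diagonal contributions exactly.

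In this work the billiard has sides $a_x,a_y$ and area $\cA$. The units are $\hbar=2m=1$ and the levels are studied near $k^2=1$, so that the semiclassical limit is that of a large billiard. On the left, right, bottom and top walls $\psi+\lambda_i\partial_n\psi=0$, with $i=1,\dots,4$ and $n$ the outward normal. The ensemble is
\begin{equation}\label{ens}
a_x=R\alpha_1,\quad a_y=R\alpha_2,\quad \lambda_i=R^{-\gamma}\ell_i,
\end{equation}
with $0<\gamma<1/16$ and $R\to\infty$. The vectors $\alpha$ and $\ell$ are independent. They have smooth densities with compact supports, on which all components are positive, $\ell_1\ne\ell_2$ and $\ell_3\neq\ell_4$. The supports may be arbitrarily small. Brackets denote this average, in which a common dilation plays the role of the energy average. The unperturbed levels are $\varepsilon=p^2+q^2$, where
\begin{equation}\label{quant}
pa_x+\arctan\lambda_1p+\arctan\lambda_2p=\pi m,
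\end{equation}
and $q$ satisfies the analogous equation with an integer $n$; here $m,n\ge1$. The unfolded levels are $x=(\varepsilon-1)\cA/4\pi$.

The scatterer consists of $N$ point interactions at ${\bf r}_i=(\xi_1a_x,\xi_2a_y)+{\bf d}_i$, with fixed $0<\xi_1,\xi_2<1$ and fixed distinct ${\bf d}_i$. Let $G=(E-H)^{-1}$ be the unperturbed Green's function at $E=1+4\pi z/\cA$. Let $M_{ij}(z)=4\pi G({\bf r}_i,{\bf r}_j)$, with the singularity $\frac1{2\pi}\ln|{\bf r}-{\bf r}'|$ of $G$ subtracted on the diagonal. The perturbed Green's function is $G+4\pi G(A-M)^{-1}G$, where $A$ is any fixed real symmetric matrix~\cite{albeverio}. In the plane, at $E=1+i0$, $M$ is replaced by $M_0=B-i\pi W$, where $B$ is real and $W_{ij}=J_0(|{\bf d}_i-{\bf d}_j|)$ is positive definite. With $T=(A-M_0)^{-1}$ the diffraction constant is
\begin{equation}\label{diff}
D(\theta,\theta')=4\pi\sum_{i,j}e^{-i{\bf k}\cdot{\bf d}_i}\,T_{ij}\,e^{i{\bf k}'\cdot{\bf d}_j},
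\end{equation}
where ${\bf k},{\bf k}'$ are unit vectors in the directions $\theta,\theta'$. The optical theorem is $\im T=-\pi T^\dagger WT$, where $\im$ of a matrix is its anti-Hermitian part divided by $i$. For $N=1$, $D$ is any nonzero constant with $\im D=-|D|^2/4$.

Each level carries a label $\omega=(\theta,\phi_1,\phi_2)$. Here $\theta$ is the direction of $(p,q)$, and $\phi_1=\pi m\xi_1$, $\phi_2=\pi n\xi_2$ modulo $\pi$. Let $\nu$ be the measure for which the three are independent, $\theta$ is uniform in $[0,\pi/2]$, and each $\phi_i$ is uniform on the closure of the set of its values. Up to a common sign, the amplitudes $\sqrt\cA\,\psi({\bf r}_i)$ tend to
\[
u_i(\omega)=2\sin(\phi_1+d_{ix}\cos\theta)\sin(\phi_2+d_{iy}\sin\theta),
\]
and $\langle uu^\dagger\rangle_\nu=W$. The diffraction constant between two standing waves is $\cD_{12}=4\pi\,u(\omega_1)^\dagger Tu(\omega_2)$.

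The form factor is always smoothed in time. Let $h$ be smooth, with compact support in $(0,\infty)$ and $\int|h|^2=1$, and define
\begin{equation}\label{defF}
f(z)=\int h(t)e^{-2\pi itz}dt,\qquad F=\sum_jf(\tilde x_j),
\end{equation}
where $\tilde x_j$ are the unfolded perturbed levels. Then $K[h]=\langle|F|^2\rangle$ is the form factor averaged with the weight $|h|^2$. The main result is
\begin{equation}\label{main}
K(\tau)=K_1(\tau)+K_2(\tau)+K_r(\tau),\quad 0\le K_r=O(\tau^4),
\end{equation}
where
\begin{widetext}
\begin{equation}\label{K12}
K_1(\tau)=\left\langle e^{\tau\im\cD_{11}}\right\rangle_\nu,\qquad
K_2(\tau)=\frac{\tau^2}{8}\left\langle|\cD_{12}|^2\int_0^\tau e^{s\im\cD_{11}+(\tau-s)\im\cD_{22}}\,
\frac{\bigl|J_1\bigl(\cD_{12}\sqrt{s(\tau-s)}\bigr)\bigr|^2}{s(\tau-s)}\,ds\right\rangle_\nu ,
\end{equation}
\end{widetext}
and $\omega_1,\omega_2$ are independent. Equation~(\ref{main}) stands for two statements. For every $h$, all limit points of $K[h]-\int(K_1+K_2)|h|^2$ as $R\to\infty$ are nonnegative. If $h(t)$ is replaced by $\tau^{-1/2}h(t/\tau)$ with $\tau\le1$, they are at most $C\tau^4$, with $C$ independent of $\tau$.

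In addition, if $X=\sum_jf(x_j)$ is the sum over the unperturbed levels, then for every $h$
\begin{equation}\label{cross}
\lim_{R\to\infty}\langle FX^*\rangle=\int|h(t)|^2\left\langle e^{-it\cD_{11}/2}\right\rangle_\nu dt .
\end{equation}
The functions $K_1$ and $K_2$ correspond to the orbits with one and with two directions in the formal series of~\cite{BG}. What is new is that their sum is a true lower bound at all times, that the error is controlled, and that (\ref{cross}) is exact.

For any angle dependence and any size of the cluster, (\ref{main}) gives
\begin{multline}\label{series}
K=1+\tau\langle\im\cD_{11}\rangle_\nu+\frac{\tau^2}2\langle(\im\cD_{11})^2\rangle_\nu\\
+\tau^3\left\langle\frac{(\im\cD_{11})^3}{6}+\frac{|\cD_{12}|^4}{32}\right\rangle_\nu+O(\tau^4).
\end{multline}
For one point scatterer, ${\bf d}_1=0$, one has $\cD_{12}=Du(\omega_1)u(\omega_2)$. The first three moments of $2\sin^2\phi_i$ are $(1,2,4)$ if $\xi_i=\frac12$, and $(1,\frac32,\frac94)$ if $\xi_i=\frac13$ or $\frac23$. They are $(1,\frac32,\frac52)$ for all other $\xi_i$. At the center, therefore, up to $O(\tau^4)$,
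\begin{equation}\label{center}
K=1-\frac{|D|^2}4\tau+\frac{|D|^4}8\tau^2+\left(\frac{|D|^4}2-\frac{|D|^6}{24}\right)\tau^3,
\end{equation}
and if neither $\xi_i$ has denominator 2 or 3,
\begin{multline}\label{typical}
K=1-\frac{|D|^2}4\tau+\frac{9|D|^4}{128}\tau^2\\
+\left(\frac{81|D|^4}{512}-\frac{25|D|^6}{1536}\right)\tau^3 .
\end{multline}
These are the two expansions of~\cite{RF}.

The proof starts from the only counting estimate that is required. Let $\chi,\chi'$ be Lipschitz in $\theta$ and trigonometric polynomials in $2\phi_1,2\phi_2$. There is a $\delta>0$ with the following property. If the intervals $I,I'$ lie in a window of length $w$ inside $|x|\le R^{3/2}$, with $1\le w\le R^\delta$, then
\begin{gather}
\Bigl\langle\sum_{x_j\in I}\chi(\omega_j)\Bigr\rangle=|I|\langle\chi\rangle_\nu+O(wR^{-3\delta}),\label{one}\\
\Bigl\langle\sum_{\substack{x_j\in I,\,x_l\in I'\\ j\ne l}}\!\!\!\chi(\omega_j)\chi'(\omega_l)\Bigr\rangle
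=|I||I'|\langle\chi\rangle_\nu\langle\chi'\rangle_\nu+O(w^3R^{-3\delta}).\label{two}
\end{gather}

To prove (\ref{two}), fix $\ell$ and let $\sigma=(\alpha_1^{-2},\alpha_2^{-2})$, with density $\rho$. Put $P=\pi(m,n)/R$. By (\ref{quant}), $\varepsilon=P_1^2\sigma_1+P_2^2\sigma_2+O(1/R)$, and this relation may be differentiated in $\sigma$. Let $\eta$ be a small negative power of $R$. Consider first the pairs of levels for which $\Gamma=P_1^2P_2'^2-P_2^2P_1'^2$ satisfies $|\Gamma|\ge\eta$. For these the map $\sigma\mapsto(x,x')$ is invertible over the window, and $(x,x')$ has the density
\[
R^{-4}\left[16\pi^2\sigma_1\sigma_2\,\rho(\sigma)/|\Gamma|+O(\eta^{-C}R^{-1/2})\right].
\]
Here $\sigma$ solves $P_1^2\sigma_1+P_2^2\sigma_2=1$ and the same equation for $P'$. Multiply the leading term by the functions of $\theta,\theta'$ and by a smooth cutoff in $\Gamma/\eta$. The product is Lipschitz in $(P,P')$, with a constant $O(\eta^{-C})$. Summation by parts then replaces the exponentials of the $\phi_i$ by their $\nu$ averages, and the four sums by integrals, with a total error $O(w^2\eta^{-C}/R)$. The integrals factorize once the integration over $\sigma$ is restored. Indeed, on the quadrant,
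\[
\int\frac{d^2P}{\pi^2}\,\delta(P_1^2\sigma_1+P_2^2\sigma_2-1)=\frac1{4\pi\sqrt{\sigma_1\sigma_2}},
\]
with $\theta$ uniformly distributed. This gives the main term of (\ref{two}), up to $O(w^2\eta^{1/2})$ from the cutoff.

The remaining pairs have $|p^2-p'^2|=O(\eta)$ and $|\varepsilon-\varepsilon'|=O(w/R^2)$. By symmetry one may take $p^2\ge1/3$, and then $\mu=|m-m'|=O(\eta R)$. If $\mu=0$, then $n,n'=O(w)$. There are $O(Rw^2)$ such pairs, each of probability $O(w/R^2)$.

If $\mu\ge1$, then $n,n'$ are ordered oppositely to $m,m'$, and $|n^2-n'^2|$ is of order $\mu R$. Summation over $|n-n'|$ shows that there are $O(\mu R^2\ln R)$ such pairs. The derivatives of $\varepsilon-\varepsilon'$ in $\alpha_1$ and $\alpha_2$ are of order $\mu/R$ and have opposite signs. On the other hand $\partial x/\partial\alpha_1$ is negative and of order $R^2$, and $\partial x/\partial\alpha_2\le CR^{3/2}$. Along a curve of constant $x$, therefore, $\varepsilon-\varepsilon'$ is monotonic with a derivative of order $\mu/R$. The probability of each pair is $O(w^2/\mu R^3)$.

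Altogether these pairs contribute $O(w^3/R+w^2\eta\ln R)$, which proves (\ref{two}). The same summation with one level gives (\ref{one}), and no degenerate case arises there.

The distant levels only restore the Green's function of the plane, in the sense that
\begin{equation}\label{free}
\lim_{y\to\infty}\limsup_{R\to\infty}\langle\|M(iy)-M_0\|\rangle=0 .
\end{equation}
To see this, start from the spectral sum
\begin{equation}\label{spec}
M(z)-M(z')=\sum_ju_ju_j^\dagger\left[\frac1{z-x_j}-\frac1{z'-x_j}\right].
\end{equation}
At finite $R$ it contains the exact amplitudes. They are bounded, and for $|x|\le R^{3/2}$ they differ from $\pm u(\omega)$ by $O(R^{-\gamma})$. Take $z=iy$ and $z'=2iy$, with $1\le y\le R^{5/4}$. The kernel has zero integral and is $O(y/(x^2+y^2))$. Divide the axis into windows of length $w=\min(\sqrt y,R^\delta)$. By (\ref{one}) and (\ref{two}), $\sum uu^\dagger$ over a window differs from $wW$ by $O(w)$ in mean square. These fluctuations contribute $O(w^{-1/2})$ to the mean norm of (\ref{spec}). The variation of the kernel within the windows contributes $O(w/y)$, and by Weyl's law the levels with $|x|>R^{3/2}$ contribute $O(R^{-1/4})$. The total is $O(y^{-1/4})$ plus a negative power of $R$, and can be summed over dyadic values of $y$.

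At $y\sim R^{5/4}$ the wave number has an imaginary part of order $R^{-3/4}$. The free Green's function, cut off smoothly before it reaches the walls, then solves the equation for $G$ with an error $O(e^{-cR^{1/4}})$. Since $G({\bf r}_i,\cdot)$ has an $L^2$ norm that is polynomial in $R$, $M(iy)$ tends to $M_0$ for such $y$. This proves (\ref{free}).

By (\ref{one}) and (\ref{free}), any sequence $R\to\infty$ has a subsequence on which the configuration $\{(x_j,\omega_j)\}$ and the matrix $M(i)$ converge jointly in distribution. It suffices to prove the results along it. The limiting configuration has the density $dx\,d\nu$. By (\ref{two}) and Fatou's lemma its pair density is at most the product of the densities. Hence no two levels have the same $\theta$. Also, the variance of the number of levels with given labels in an interval is at most its mean, so that the law of large numbers holds.

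The limiting configuration has a large symmetry group. With $c=\cos^2\theta$, its distribution is invariant under
\begin{equation}\label{shift}
(x_j,\omega_j)\mapsto(x_j+v(c_j),\omega_j)
\end{equation}
for every real polynomial $v$ of degree at most five. Indeed, by (\ref{quant}), a small change of the six lengths moves a level by
\begin{multline*}
\delta x\simeq-\frac{a_y c}{2\pi}\Bigl[\delta a_x+\sum_{i=1,2}\frac{\delta\lambda_i}{1+\lambda_i^2c}\Bigr]\\
-\frac{a_x(1-c)}{2\pi}\Bigl[\delta a_y+\sum_{i=3,4}\frac{\delta\lambda_i}{1+\lambda_i^2(1-c)}\Bigr].
\end{multline*}
Let $\Pi(c)$ be the product of the four denominators. It tends to 1 uniformly on $[0,1]$. Partial fractions express $v/\Pi$ in the form of the right hand side. The four poles are at distances of order $R^{2\gamma}$ from $[0,1]$ and from each other. The required changes of the lengths are therefore $O(R^{8\gamma-1})$, and so are their derivatives in $\alpha$ and $\ell$.

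No level with $|x|\gg R^{8\gamma}$ can be moved into a bounded window by such changes. For the other levels the labels change by $o(1)$, and the neglected terms in $\delta x$ are $O(R^{16\gamma-1})$. The change of variables in $(\alpha,\ell)$ differs from the identity by $O(R^{9\gamma-1})$ in $C^1$, so it changes the ensemble by $o(1)$ in total variation. Since $\gamma<1/16$, (\ref{shift}) follows.

The symmetry implies that the correlation functions of the limiting configuration are Poissonian up to order six. Let $\Phi\ge0$ be a continuous function of $n\le6$ levels and their labels. Suppose that its support is compact and that $c_1,\dots,c_n$ are distinct on it. Let $U$ be the sum of $\Phi$ over $n$-tuples of levels. Let $U_L$ be the average of $U$ over the shifts $Lv$, where $v$ has a smooth density of compact support.

By Lagrange interpolation $(v(c_1),\dots,v(c_n))$ has a density $\varrho({\bf x};{\bf c})$, which is continuous in both arguments. Thus
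\[
U_L=L^{-n}\sum\int\varrho\Bigl(\frac{{\bf x}'-{\bf x}}L;{\bf c}\Bigr)\Phi({\bf x}',\boldsymbol\omega)\,d^nx' ,
\]
where the sum is over $n$-tuples. By the law of large numbers $L^{-1}\sum_j\delta_{(x_j/L,\omega_j)}$ converges to $dx\,d\nu$ in probability, and so $U_L\to\int\Phi$ in probability. Since $\langle U_L\rangle=\langle U\rangle$, Fatou's lemma gives $\langle U\rangle\ge\int\Phi$. On the other hand, concavity gives for every constant $b$
\[
\langle\min(U,b)\rangle\le\langle\min(U_L,b)\rangle\to\min\Bigl(\int\Phi,b\Bigr).
\]
Hence $\langle U\rangle=\int\Phi$. Equal angles do not occur, so this determines the correlation function.

In particular the compensated sum
\[
S_1(\Phi)=\sum_j\Phi(x_j,\omega_j)-\int\Phi\,dx\,d\nu
\]
extends to an isometry on square integrable $\Phi$. By (\ref{one}) and Weyl's law the tails of (\ref{spec}) are uniformly small in the mean, so (\ref{spec}) passes to the limit. Taking $z'=iy$, $y\to\infty$, and using (\ref{free}), one finds
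\begin{equation}\label{defg}
M(z)\to M_0+g(z),\qquad g(z)=S_1\Bigl(\frac{uu^\dagger}{z-x}\Bigr),
\end{equation}
locally uniformly for $\im z>0$.

The perturbed levels are now expressed through $g$. For matrices with $\im(T^{-1}-g)>0$ define
\[
\Lambda(g)=\tr\ln(T^{-1}-g)-\tr\ln T^{-1}.
\]
This function is analytic, and $|\im\Lambda|\le N\pi$ because the eigenvalues of both matrices lie in the upper half plane. The matrices $M(z)-M_0$ are in its domain. So is their limit, since $\im[T^{-1}-g(z)]=\im z\sum_ju_ju_j^\dagger/|z-x_j|^2$.

At finite $R$, the difference between the unperturbed and the perturbed counting functions is $\pi^{-1}\im\tr\ln[A-M(x+i0)]$, up to a constant. This is Krein's formula for the spectral shift~\cite{yafaev}. It expresses $F-X$ as an integral of this function against $f'(x)$. Continuing a bounded harmonic function to $x+iy$ multiplies its Fourier component $t$ by $e^{-2\pi|t|y}$. Continuing $f'$ supplies the inverse factor. For any $y>0$, therefore, $F=X+Y$ with
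\begin{equation}\label{Y}
Y=\frac1\pi\int f'(z)\im\Lambda(g(z))\,dx,\qquad z=x+iy,
\end{equation}
where $g=M-M_0$ at finite $R$.

The variable $Y$ is uniformly bounded, and by (\ref{defg}) it converges jointly with $X$. By (\ref{one}), (\ref{two}) and the rapid decay of $f$, $\langle|X|^2\rangle\to\int|f|^2$, which is its value for the limiting configuration. Hence $K[h]$ and $\langle FX^*\rangle$ converge to their values for that configuration, which is used from now on.

The main step is to average $F$ under the condition that a set $S$ of $n\le2$ levels is present, with given $x_i$ and $\omega_i$. This conditional (Palm) average is denoted by $\langle\cdot\rangle_S$, and statements about it hold for almost all $S$. The other levels still have Poissonian one and two point functions, since $n+2\le6$. The shifts (\ref{shift}) do not change the labels, so the symmetry survives the conditioning on the $\omega_i$. This is checked first for a countable dense set of $v$, and follows for all $v$ by continuity. The shifts that vanish at the $c_i$ survive the conditioning on the $x_i$ as well. Among them are the real multiples of
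\begin{equation}\label{nested}
v(c)=\prod_{i\in S}(c-c_i)^2\ge0,
\end{equation}
with $v=1$ if $S$ is empty.

Write $g=g_S+g_0$, where $g_S(z)=\sum_{i\in S}u_iu_i^\dagger/(z-x_i)$. For $\im s\ge0$, let $g_s(z)$ be the compensated sum of $uu^\dagger/(z+sv(c)-x)$ over the other levels. It differs from $g_0$ by an absolutely convergent series, and is analytic in $s$. Because $v\ge0$, all the denominators have positive imaginary parts, and $g_S+g_s$ stays in the domain of $\Lambda$.

Thus $\im\Lambda(g_S+g_s)$ is a bounded harmonic function of $s$ in the upper half plane, continuous up to the real axis. Its value at $s=it$ is a Poisson integral of its values at real $s$, and by the symmetry these all have the same average. On the other hand, as $t\to\infty$,
\[
\langle\|g_{it}\|^2\rangle_S\le C\int\frac{d\nu}{\im z+tv(c)}\to0,
\]
since $v>0$ almost everywhere. Consequently
\begin{equation}\label{palm}
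\langle\im\Lambda(g(z))\rangle_S=\im\Lambda(g_S(z)).
\end{equation}

Let $H_S$ be the $n\times n$ matrix with the elements $x_i\delta_{ij}+\cD_{ij}/4\pi$. By the optical theorem its eigenvalues lie in the closed lower half plane, and
\[
e^{\Lambda(g_S)}=\det(1-Tg_S)=\frac{\det(z-H_S)}{\prod_{i\in S}(z-x_i)} .
\]
Insert (\ref{palm}) in (\ref{Y}) and close the contour downward, where $f$ decays. The term $\Lambda^*$ is analytic there as a function of $x$, and does not contribute. The term $\Lambda$ gives, after an integration by parts, $\tr f(H_S)-\sum_{i\in S}f(x_i)$. Since $\int f=0$, also $\langle X\rangle_S=\sum_{i\in S}f(x_i)$. The result is the exact formula
\begin{equation}\label{eff}
\langle F\rangle_S=\tr f(H_S),\qquad n\le2 .
\end{equation}
In particular $\langle F\rangle=0$.

The form factor follows from (\ref{eff}) by an orthogonal projection, as in the chaos expansion of a Poisson process~\cite{LP}. For symmetric $\Phi$ let
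\[
S_2(\Phi)=\sum_{j\ne l}\Phi(j,l)-2\sum_j\int\Phi(j,\cdot)+\iint\Phi .
\]
The variables $1$, $S_1$ and $S_2$ are mutually orthogonal, and $\langle|S_2(\Phi)|^2\rangle=2\|\Phi\|^2$. These identities involve only correlations up to order four, so they hold here. By (\ref{eff}), $\langle FS_n(\Phi)^*\rangle=\int k_n\Phi^*$, with
\[
k_1=f(H_{11}),\qquad k_2=\tr f(H)-f(H_{11})-f(H_{22}),
\]
where $H$ is the matrix $H_S$ of two levels. Hence
\begin{equation}\label{pyth}
K[h]=\|k_1\|^2+\tfrac12\|k_2\|^2+\langle|F_\perp|^2\rangle,
\end{equation}
where $F_\perp$ is the part of $F$ that is orthogonal to $1$ and to all $S_1$ and $S_2$.

Plancherel's theorem in $x_1$ gives $\|k_1\|^2=\int K_1|h|^2$. It also gives (\ref{cross}), because $X=S_1(f)$. For $k_2$, expand $\tr e^{-2\pi i\tau H}$ in the off diagonal elements. The term of order $2j\ge2$ is
\[
\frac{\tau(-\cD_{12}^2/4)^j}{j!\,(j-1)!}\int_0^\tau\! e^{-2\pi i[sH_{11}+(\tau-s)H_{22}]}[s(\tau-s)]^{j-1}ds .
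\]
These terms sum to the integral of the same exponential against
\[
-\frac{\tau\cD_{12}}{2\sqrt{s(\tau-s)}}\,J_1\bigl(\cD_{12}\sqrt{s(\tau-s)}\bigr).
\]
Plancherel's theorem in $x_2$ and in $x_1-x_2$ then gives $\frac12\|k_2\|^2=\int K_2|h|^2$. The last term of (\ref{pyth}) is nonnegative, which proves the lower bound in (\ref{main}).

For the upper bound, note that on the whole domain of $\Lambda$
\begin{equation}\label{taylor}
\left|\im\left[\Lambda(g)+\tr Tg+\tfrac12\tr(Tg)^2\right]\right|\le C\|g\|^3 .
\end{equation}
Near $g=0$ this is Taylor's theorem, and elsewhere it holds because $\im\Lambda$ is bounded. A product of two sums $S_1$ is a combination of $1$, $S_1$ and $S_2$. Therefore neither $X$ nor the linear and quadratic terms of $\Lambda$ contribute to $F_\perp$, and
\begin{equation}\label{rest}
\langle|F_\perp|^2\rangle\le C\Bigl(\int|f'(x+iy)|\,dx\Bigr)^2\langle\|g(iy)\|^6\rangle .
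\end{equation}
For the rescaled $h$ choose $y=1/\tau$. The squared integral is then $O(\tau)$. The sixth moment of $g$ is the same as for a Poisson process. There the cumulants of order $n\ge2$ are $O(y^{1-n})$, so this moment is $O(\tau^3)$. This completes the proof of (\ref{main}).

A similar result holds with no average over the shape or the walls. Place the same scatterer in a torus of any fixed shape, rational or not, and of area $R^2\alpha^2$. Average over $\alpha$ with a smooth density of compact support in $(0,\infty)$, and uniformly over the two magnetic fluxes. This is the average over the energy and the Bloch vector for a periodic array of scatterers. Now the label is $\theta$, which is uniform on the circle, $u_i=e^{i{\bf k}\cdot{\bf d}_i}$, and $\cD_{12}=D(\theta_1,\theta_2)$. Then (\ref{cross}) holds and, in the same sense as (\ref{main}),
\begin{equation}\label{torus}
0\le K(\tau)-\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{\tau\im D(\theta,\theta)}=O(\tau^{5/2-\epsilon})
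\end{equation}
for every $\epsilon>0$. The lower bound again holds at all times. For one point scatterer it is $K\ge e^{-|D|^2\tau/4}$.

Three parts of the proof change. The first is the counting. The flux average makes (\ref{one}) exact. It turns the left side of (\ref{two}) into $\cA/4\pi^2$ times a sum, over the nonzero dual lattice vectors ${\bf b}$, of the weighted overlap of two annuli displaced by ${\bf b}$. Their width is $O(w/R^2)$ and their diameter is $b_0\simeq2$. For $\eta\le|{\bf b}|\le b_0-\eta$ they cross transversally. The sum can then be replaced by an integral, with an error $O(w^2\eta^{-C}R^{-1/2})$, and the integral factorizes. For $|{\bf b}|<\eta$ the overlap is $O(w^2R^{-4}/|{\bf b}|)$. Near $b_0$ it is $O(w^2R^{-4}|b_0-|{\bf b}||^{-1/2})$. After the average over $\alpha$ these two ranges contribute $O(w^2\eta^{1/2})$. Thus (\ref{two}) holds, and (\ref{free}) follows as before.

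The second change is in the symmetry. The levels are $x=(|{\bf P}|^2-R^2\alpha^2)/4\pi$, where ${\bf P}$ runs over a fixed lattice translated by the flux vector. Changes of this vector by $O(1/R)$ and of $\alpha$ by $O(1/R^2)$ produce all the shifts $v=v_0+v_1\cos\theta+v_2\sin\theta$. Any three distinct directions can be shifted independently, so the correlations are Poissonian up to order three. With $v=1-\cos(\theta-\theta_1)$ in place of (\ref{nested}), equation (\ref{eff}) follows for $n\le1$. Projection on $1$ and $S_1$ gives (\ref{cross}) and the lower bound. Moreover
\[
|\im[\Lambda(g)+\tr Tg]|^2\le C\min(\|g\|^4,\|g\|^2)\le C\|g\|^3 .
\]
As in (\ref{rest}), the remainder is therefore at most $C\tau\langle\|g(i/\tau)\|^3\rangle$.

The third change is the bound on this absolute moment. It uses the decoupling theorem of Bourgain and Demeter (\cite{BD}, Theorem 1.2). Let the Fourier transform of a function on $\mathbb R^3$ be supported within $L^{-2}$ of the cone $t(1,\cos\theta,\sin\theta)$, $1\le t\le2$, and divide it into sectors of angle $1/L$. Then, for $2\le p\le6$, the $L^p$ norm of the function is at most $C_\epsilon L^\epsilon$ times the square root of the sum of the squared $L^p$ norms of the pieces.

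Write $(iy-x)^{-1}=\sum_L\varphi_L(x)$, where $L$ runs over the integer powers of $\sqrt2$ and $\varphi_L$ has frequencies between $1/L$ and $2/L$ in absolute value. A smooth partition of the Fourier integral gives
\[
|\varphi_L(x)|\le CL^{-1}e^{-y/2L}(1+|x|/L)^{-2}.
\]
Each matrix element of $\sum_ju_ju_j^\dagger\varphi_L(x_j+v(\theta_j))$ is a stationary random function of $v\in\mathbb R^3$, and its Fourier transform lies on a rescaled copy of the cone. For $L\ge1$ an arc of angle $1/L$ contains on average $O(1)$ levels per length $L$. By the three point correlations, its contribution has the norm $O(L^{-1}e^{-y/2L})$, in the sense of $\langle|\cdot|^3\rangle^{1/3}$.

Multiply the function by a Schwartz function of $v$ with a very small Fourier support. Apply the theorem with $p=3$, to the even and the odd arcs separately, and average using Minkowski's inequality. The norm of the full sum at $v=0$ is found to be $O(L^{-1/2+\epsilon}e^{-y/2L})$. For $L<1$ the direct bound $O(L^{-1}e^{-y/2L})$ suffices. Summation over $L$ gives $\langle\|g(iy)\|^3\rangle=O(y^{-3/2+3\epsilon})$ for $y\ge1$, which proves (\ref{torus}).

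The results apply when $R\to\infty$ is taken first, at a fixed ratio of $\tau$ to the Heisenberg time and a fixed diffraction constant. They are proved for clusters of point interactions, and not for general potentials. The walls in (\ref{ens}) become hard on the scale of the wavelength, but the average over them moves the levels by many spacings and is essential to the proof. For exactly Dirichlet walls only the shifts $1$ and $c$ are available, and no nonzero combination of them is nonnegative and vanishes at an interior angle. That case is not settled here. Neither is the existence of a limit for $K_r$, whose predicted value is the sum of the terms with three or more directions in~\cite{BG}.

The short time behavior proposed in~\cite{RF} for integrable systems with a localized perturbation is thus established for two families of such systems. The form factor starts from 1, with the slope
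\[
4\pi\im\tr TW=\int_0^{2\pi}\frac{d\theta}{2\pi}\im D(\theta,\theta)<0 ,
\]
which is the same at every position in the rectangle and for every torus. The position enters at order $\tau^2$, through the distribution of the amplitudes. The non diagonal contributions have a simple origin. When the parameters can push all the other levels in one direction, these levels act on the chosen ones, on average, exactly as the continuous spectrum of the open plane does.

\end{document}
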